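\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remarks}{Remarks}
\newtheorem*{assumptions}{Assumptions}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\fP{\mathbf{P}}
\def\fE{\mathbf{E}}
\def\cR{\mathcal{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\title[Local limit theorems for transient RWRE]{Local limit theorems and sharp rates for transient random walks in random environment on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, local limit theorem, stable and semistable laws, Edgeworth expansion, Beta distributions}
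\subjclass[2010]{primary 60K37, 60F05; secondary 60E07, 60J80}

\begin{document}
\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
We study transient random walks in an i.i.d.\ environment on $\Z$ in the whole non-diffusive range $0<\kappa\le2$. The hitting times and the position are known to converge in distribution under a non-lattice condition, and the parameters of the stable limits were identified by Enriquez, Sabot, Tournier and Zindy. We strengthen this convergence to an annealed local limit theorem and remove the non-lattice condition, with no new hypothesis. In the lattice case the approximating laws are explicit semistable laws. Under an additional assumption we obtain polynomial rates and, for the hitting times with $1<\kappa<2$, the first correction term and the exact rate. All the constants of this expansion are computed for Beta environments.\par}

\section{Introduction}

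A one-dimensional random walk in random environment may be transient and yet have zero speed, as Solomon \cite{solomon} discovered in 1975. In the same year, Kesten, Kozlov and Spitzer \cite{kks} showed that the fluctuations of a transient walk are governed by one exponent $\kappa$. For $\kappa<2$ the rescaled hitting times converge to a stable law of index $\kappa$, provided the increments of the potential are non-lattice. The scale of this law was determined much later, by Enriquez, Sabot and Zindy \cite{esz} for $\kappa<1$ and by Enriquez, Sabot, Tournier and Zindy \cite{estz} for $1\le\kappa<2$. The quenched law of the hitting times has since been described, in the sense of weak convergence of random measures, in \cite{dg12,estz13,ps}. Precise large deviations were obtained in \cite{bd}, and a point process proof of the stable limits in \cite{bk}.

The purpose of this article is to sharpen the main theorem of \cite{estz} in three ways. First, we find the asymptotics of the individual annealed probabilities that the walk hits a given site at a given time, or occupies a given site at a given time. Convergence in total variation follows. Second, we allow lattice environments. Third, we give rates of convergence, together with a correction term which shows that the rate for hitting times in the ballistic case cannot be improved. The three results come from a single estimate (Proposition \ref{p:main}), which expresses the characteristic exponent of the hitting times through two independent copies of Kesten's series, with a polynomially smaller error. The earlier limit theorems are not used.

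The closest results of this kind concern other regimes. Local limit theorems were proved by Dolgopyat and Goldsheid \cite{dg13,dg19} for $\kappa>2$, where they follow from a quenched statement that has no analogue for $\kappa<2$, and by Devulder \cite{devulder} for the recurrent walk. Annealed rates of convergence were proved by Guo and Peterson \cite{gp} for $\kappa>2$. Oscillations in a lattice situation already occur in an example of \cite{solomon}, and in the tail of Kesten's series \cite{grin}. We know of no earlier local limit theorem, rate of convergence, or limit theorem for general lattice environments when $\kappa<2$.

Several of our tools are borrowed. The branching process and its cycles come from \cite{kks}, and cut points from \cite{kesten77}. Computing an eigenvalue by integrating an approximate eigenfunction against the stationary law is the method of Guivarc'h and Le Page \cite{glp} and of Buraczewski, Damek and Guivarc'h \cite{bdg}, who obtained stable, semistable and local limit theorems for affine recursions. Our renewal equation is modelled on Goldie's \cite{goldie}. The role of Mellin transforms and complex roots goes back to \cite{dh,clnp}. As in \cite{dg13}, we treat hitting times first and deduce the result for the position.

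The results are stated in Section \ref{s:results}. Section \ref{s:cycles} introduces the cycles and ends with an outline of the proofs, which fill the remaining sections.

\section{Notations and main results}\label{s:results}

The environment $\omega=(\omega_x)_{x\in\Z}$ is an i.i.d.\ family in $(0,1)$, with law $P$ and expectation $E$. Under $P_\omega$, the Markov chain $(X_n)$ starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. The annealed law is $\bP:=E[P_\omega(\cdot)]$. Put
\[
\tau(x):=\inf\{n\ge0:X_n=x\},\qquad \rho_x:=\frac{1-\omega_x}{\omega_x},\qquad \Lambda(s):=E[\rho_0^s].
\]

\begin{assumptions}\leavevmode
\begin{itemize}
\item[(a)] $P(\rho_0=1)<1$, and for some $0<\kappa\le2$ we have $\Lambda(\kappa)=1$ and $E[\rho_0^\kappa\log^+\rho_0]<\infty$.
\item[(b)] There is no $h>0$ such that $\log\rho_0\in h\Z$ a.s.
\item[(c)] For some $\kappa'>\kappa$, the function $\Lambda$ is finite and does not take the value $1$ in the strip $\kappa<\Re s<\kappa'$.
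\end{itemize}
\end{assumptions}

Only (a) is in force throughout. It gives $\Lambda<1$ on $(0,\kappa)$ and $m:=E[\rho_0^\kappa\log\rho_0]\in(0,\infty)$. The non-lattice condition (b) is listed for comparison with \cite{kks,estz}. When it fails, $h$ denotes the largest span. The set of roots of $\Lambda=1$ on the line $\Re s=\kappa$ is
\[
\cR=\{\kappa\}\ \text{ under (b)},\qquad \cR=\kappa+\tfrac{2\pi i}{h}\Z\ \text{ otherwise}.
\]

Let $\Pi_k:=\rho_1\cdots\rho_k$, let $R:=\sum_{k\ge1}\Pi_k$ be Kesten's series, and let $R'$ be an independent copy of $R$. We have $E[R^q]<\infty$ for $0<q<\kappa$. With $\xi$ uniform on $[0,1]$ and independent of $R$, define
\begin{align*}
D(s)&:=E[(1+R)^s-R^s]=s\,E[(R+\xi)^{s-1}],\\
\psi(\theta)&:=E\Big[\frac1{1-i\theta R(1+R')}-\frac1{1-i\theta RR'}\Big],\qquad\theta\in\R.
\end{align*}
The function $D$ is holomorphic in $0<\Re s<\kappa+1$ and is $O(|s|)$ in closed substrips. For $\kappa>1$, put $\mu:=E[R]=\Lambda(1)/(1-\Lambda(1))$; the speed of the walk is $v:=1/(1+2\mu)$. For $\kappa<1$, put $\mu:=0$.

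We now describe the approximating laws, which depend on a real parameter $y>0$ (with $y>1$ if $\kappa=2$). Powers and logarithms take their principal values.
\begin{itemize}
\item If $\kappa\notin\{1,2\}$, let $a_y:=y^{1/\kappa}$, $\mu_y:=\mu$ and $\Psi_y:=\Psi$, where
\begin{equation}\label{e:Psi}
\Psi(\theta):=-\frac1m\sum_{s\in\cR}\frac{\pi D(s)^2}{\sin\pi s}\,(-i\theta)^s .
\end{equation}
The terms decay exponentially in $|\Im s|$.
\item If $\kappa=1$, let $a_y:=y$. Define $\Psi_y$ by \eqref{e:Psi}, with the contribution of $s=1$ replaced by $m^{-1}(-i\theta)\log(-i\theta y)$. Let $\mu_y:=y\Im[\psi(1/y)-\Psi_y(1/y)]$. We shall see that $\mu_y\sim m^{-1}\log y$.
\item If $\kappa=2$, let $a_y:=\sqrt{y\log y}$, $\mu_y:=\mu$ and $\Psi_y(\theta):=-\theta^2\log y/(2mv^2)$.
\end{itemize}
By Lemma \ref{l:laws} below, $\exp(y\Psi_y)$ is the characteristic function of a random variable $S_y$ with a smooth density $g_y$, and for $\kappa<1$ these are the marginals of a subordinator.

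The position will be compared with a variable $\Xi_n$, of size $\ell_n$ and with fluctuations of order $w_n$. If $\kappa<1$, set
\[
\ell_n=w_n:=n^\kappa,\qquad P(\Xi_n\ge x):=P(S_x\le n/2)\quad(x>0).
\]
If $\kappa\ge1$ and $n$ is large, let $\ell_n\ge2$ be a solution of $\ell(1+2\mu_\ell)=n$, and set
\[
v_n:=\ell_n/n,\qquad w_n:=v_na_{\ell_n},\qquad \Xi_n:=\ell_n-2v_nS_{\ell_n}.
\]
Thus $v_n=v$ if $\kappa>1$, and $v_n\sim m/(2\log n)$ if $\kappa=1$. Let $q_n$ be the density of $\Xi_n$.

\begin{theorem}\label{t:llt}
Under assumption (a) alone, as $n\to\infty$,
\begin{align}
a_n\sup_{j\in\Z}\big|\bP(\tau(n)=n+2j)-g_n(j-n\mu_n)\big|&\longrightarrow0,\label{e:llt}\\
w_n\sup_{x}\big|\bP(X_n=x)-2q_n(x)\big|&\longrightarrow0.\label{e:lltX}
\end{align}
The last supremum is over all $x\in n+2\Z$ if $1\le\kappa\le2$. If $\kappa<1$, it is over those $x\in n+2\Z$ with $x\ge\eta n^\kappa$, for any fixed $\eta>0$.

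In all cases, the total variation distance between $\tau(n)$ and $n+2\lfloor n\mu_n+S_n\rfloor$ tends to $0$, and so does that between $X_n$ and $n+2\lfloor(\Xi_n-n)/2\rfloor$.
\end{theorem}

\begin{theorem}\label{t:rate}
Assume (a) and (c), with $\kappa<2$. Let $\kappa<\gamma<\min(\kappa',2\kappa)$ and $\gamma\le\lfloor\kappa\rfloor+1$.
\begin{itemize}
\item[(i)] The left-hand side of \eqref{e:llt} and the Kolmogorov distance between $\tau(n)$ and $n+2(n\mu_n+S_n)$ are both $O(n^{1-\gamma/\kappa})$. If $\kappa=1$, then
\[
\mu_n=\frac{\log n}m+\mu_*+O(n^{1-\gamma}),\qquad \mu_*:=\frac{\Lambda''(1)}{2m^2}-1-\frac{2D'(1)}m .
\]
\item[(ii)] If $\kappa>1$ and $L>0$, then uniformly over $x\in n+2\Z$ with $|x-nv|\le Ln^{1/\kappa}$,
\[
w_n\big|\bP(X_n=x)-2q_n(x)\big|=O\big(n^{1-\gamma/\kappa}+n^{1/\kappa-1}\big).
\]
\item[(iii)] If $1<\kappa<2<\kappa'$, then uniformly in $j\in\Z$,
\begin{equation}\label{e:edge}
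\bP(\tau(n)=n+2j)=g_n(j-n\mu)-c_2\,n\,g_n''(j-n\mu)+o(n^{1-3/\kappa}),
\end{equation}
where
\[
c_2:=\frac{\Lambda(2)}{v^2(\Lambda(2)-1)}-\frac{\mu(1-\mu)}{2v}>0 .
\]
In this case the two errors in (i) are of exact order $n^{1-2/\kappa}$.
\end{itemize}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item Under (b), $P(R>x)\sim C_Kx^{-\kappa}$ with $C_K=D(\kappa)/(\kappa m)$, see \cite{kesten73,goldie}. In the notation of \cite{estz}, the law of $S_y$ is then that of
\[
\Big(-\frac{\pi\kappa^2}{\sin\pi\kappa}\,C_K^2\,m\,y\Big)^{1/\kappa}\mathcal S^{ca}_\kappa\quad(1<\kappa<2),\qquad \frac ym(\mathcal S_1^{ca}-\log m)\quad(\kappa=1).
\]
So Theorem \ref{t:llt} implies Theorem 1 of \cite{estz}, except that the limit of the position for $\kappa=1$ is $-\frac m2\mathcal S_1^{ca}$; the minus sign is missing there.
\item Condition (c) holds for some $\kappa'$ if $\Lambda(\kappa+\delta)<\infty$ for some $\delta>0$ and either (b) fails or $\limsup_{t\to\infty}|\Lambda(\kappa+it)|<1$. Indeed, the roots are isolated. In the first case they form a periodic set. In the second case, those in a thin strip form a bounded set, since $\Lambda'$ is bounded there.
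\item We do not claim that the rates are optimal outside case (iii).
\end{itemize}
\end{remarks}

For Beta environments, a result of Chamayou and Letac \cite{cl} gives the constants in closed form.

\begin{corollary}\label{c:beta}
Let $\omega_0$ have law $\mathrm{Beta}(\alpha,\beta)$ with $\kappa=\alpha-\beta\in(0,2)$. Then (a), (b) and (c) hold, with $\kappa'=\min(\alpha,2+\kappa/2)$ and
\[
m=\frac{\Gamma'(\alpha)}{\Gamma(\alpha)}-\frac{\Gamma'(\beta)}{\Gamma(\beta)},\qquad D(\kappa)=\frac{m}{B(\alpha-\beta,\beta)}.
\]
If $\kappa>1$ and $\alpha>2$, then \eqref{e:edge} holds with $\mu=\frac\beta{\kappa-1}$ and $\Lambda(2)=\frac{\beta(\beta+1)}{(\alpha-1)(\alpha-2)}$.
\end{corollary}

Accordingly, $B(\alpha,\beta)$ in Corollary 1 of \cite{estz} should read $B(\alpha-\beta,\beta)$. From now on, $c$ and $C$ are positive constants which need not be the same at each occurrence.

\section{Notion of cycle -- Proof sketch}\label{s:cycles}

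\subsection{The branching process}
Consider a population in which one immigrant joins each generation $k\ge0$. Given $\omega$, the members of generation $k-1$, including the immigrant, have independent numbers of children, geometric on $\{0,1,\dots\}$ with mean $\rho_k$. Let $Z_k$ be the size of generation $k$ without its immigrant. After averaging over $\omega$, $(Z_k)$ is a Markov chain with a strictly positive kernel $\mathsf P$. We write $\fP_j$, $\fE_j$ when $Z_0=j$.

Let $Y_k$ be the number of strict descendants of the immigrant of generation $k$. It has the law of $Y:=Y_0$, and $E_\omega[Y]=R$. The sequence $(Y_l)_{l\ge k}$ is independent of $(Z_0,\dots,Z_k)$.

We use the following fact from \cite{kks}. Under $\bP$, the numbers of jumps from $n-k$ to $n-k-1$ made before $\tau(n)$, for $k\ge0$, are jointly distributed as the generation sizes under $\fP_0$, when only the immigrants of generations $0,\dots,n-1$ are admitted. In particular,
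\[
\tau(n)\overset{\rm(law)}=n+2N_n,\qquad N_n:=Y_0+\dots+Y_{n-1}.
\]
Put $\varphi_n(\theta):=\fE_0[\ee^{i\theta N_n}]$.

If $Z_0$ is geometric with mean $r$, a composition of generating functions shows that, given $\rho_1$, $Z_1$ is geometric with mean $\rho_1(1+r)$. Since $\rho_0(1+R)$ has the law of $R$, the stationary law $\varpi$ of the chain is given by
\begin{equation}\label{e:stat}
\sum_j\varpi(j)z^j=E\Big[\frac1{1+R(1-z)}\Big],\qquad |z|\le1.
\end{equation}
It has moments of all orders less than $\kappa$, and mean $\mu$ if $\kappa>1$.

\subsection{The cycles}
The zeros of $Z$ cut the process into independent cycles. Set
\[
\nu:=\inf\{k\ge1:Z_k=0\},\qquad W:=Z_1+\dots+Z_\nu .
\]
We have $W=W'+W''$, where $W'$ counts all the descendants of the $Z_0$ initial individuals and $W'':=\sum_{k<\nu}Y_k$. Kac's formula and the independence of $Y_k$ and $\{\nu>k\}$ give
\begin{equation}\label{e:wald}
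\fE_0[\nu]=1/\varpi(0),\qquad \fE_j[W'']=\mu\,\fE_j[\nu]\quad\text{if }\kappa>1.
\end{equation}

\subsection{Proof sketch}
Cycles are short, so $\varphi_n(\theta)$ is close to a power $\lambda(\theta)^n$ (Section \ref{s:prelim}). The eigenfunction associated with $\lambda$ hardly changes if immigration is suppressed, and \eqref{e:stat} then shows that $\log\lambda$ is close to $\psi$ (Section \ref{s:reduction}). The function $\psi$ solves a renewal equation whose source term has an explicit Mellin transform, which leads to \eqref{e:Psi} (Section \ref{s:psi}). Fourier inversion gives the results for $\tau(n)$, and a decomposition at cut points (Section \ref{s:cut}) carries them over to $X_n$. The theorems are proved in Sections \ref{s:t1} and \ref{s:t2}.

\section{Preliminaries}\label{s:prelim}

Let $p:=1$ if $\kappa>1$, and let $p\in(\kappa/2,\kappa)$ be arbitrary otherwise. Fix $\eta_0\in(0,\kappa-p)$. We often use the bound $|\ee^{ix}-1|\le2|x|^p$.

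\subsection{Moment estimates}
Let $U:=E_\omega[Y^2]/E_\omega[Y]$. Note that $U\ge\max(1,R)$.

\begin{lemma}\label{l:U}
For $0<q<\kappa$, we have $\fE_0[Y^q]\le E[U^q]<\infty$.
\end{lemma}

\begin{proof}
The first inequality follows from $E_\omega[Y^q]\le(RU)^{q/2}\le U^q$. Let $R_k:=E_\omega[Y_k]$ and $s_k:=E_\omega[Y_k^2]$. Decomposing at the first generation gives $R_0=\rho_1(1+R_1)$ and
\[
s_0=\rho_1(1+2R_1+s_1)+2R_0^2\le2R_0(1+R_0)+\rho_1s_1 .
\]
Iterate this bound for the population stopped at a finite generation, and let that generation tend to infinity. With $\Pi_0:=1$, we get
\[
U\le2\sum_{k\ge0}\frac{\Pi_kR_k}{R_0}(1+R_k).
\]
Choose $\eta\in(0,1)$ with $q(1+\eta)<\kappa$. Since $R_0\ge\max(\Pi_kR_k,\rho_1)$, the fraction is at most $(\rho_2\cdots\rho_kR_k)^\eta$ for $k\ge1$. The $q$-th moment of the $k$-th term is thus at most $\Lambda(q\eta)^{k-1}E[(1+R)^{q(1+\eta)}]$, which decays geometrically.
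\end{proof}

\begin{lemma}\label{l:cycle}
There is $c_0>0$ such that, for all $j\ge0$,
\[
\fE_j\big[\ee^{c_0\nu}(1+(W'')^p)\big]\le C(1+j)^{\eta_0}.
\]
\end{lemma}

\begin{proof}
Let $V(j):=(1+j)^{\eta_0}$. Jensen's inequality gives $\mathsf PV\le1+\Lambda(\eta_0)V$. Fix $b\in(\Lambda(\eta_0),1)$. Then $\mathsf PV\le bV$ outside a finite set. Choose $L$ such that $L\,\mathsf P(j,0)\ge1$ on that set. For every $j$,
\[
\sum_{l\ge1}\mathsf P(j,l)(V(l)+L)\le bV(j)+L\le\frac{b+L}{1+L}\,(V(j)+L).
\]
Hence $\fP_j(\nu>k)\le CV(j)\ee^{-ck}$. Now write $(W'')^p\le\sum_kY_k^p\indic{\nu>k}$ and choose $r>1$ with $pr<\kappa$. By H\"older's inequality and Lemma \ref{l:U},
\[
\fE_j[\ee^{c_0\nu}(W'')^p]\le C\sum_k\big\|\ee^{c_0\nu}\indic{\nu>k}\big\|_{r/(r-1)}\le CV(j)
\]
for $c_0$ small enough.
\end{proof}

\subsection{The characteristic function}

\begin{lemma}\label{l:power}
For every small $\theta_0>0$, there are functions $\lambda,A$ on $[-\theta_0,\theta_0]$, both of the form $1+O(|\theta|^p)$, such that $\fE_0[\ee^{i\theta W}\lambda(\theta)^{-\nu}]=1$ and
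\begin{align*}
\varphi_n(\theta)&=A(\theta)\lambda(\theta)^n+O(|\theta|^p\ee^{-cn})&&\text{for }|\theta|\le\theta_0,\\
\varphi_n(\theta)&=O(\ee^{-cn})&&\text{for }\theta_0\le|\theta|\le\pi.
\end{align*}
\end{lemma}

\begin{proof}
Decomposing at time $\nu$ gives $\sum_n\varphi_n(\theta)z^n=G_\theta(z)/(1-F_\theta(z))$ for $|z|<1$, where
\[
F_\theta(z):=\fE_0[\ee^{i\theta W}z^\nu],\qquad G_\theta(z):=\sum_{n\ge0}z^n\,\fE_0[\ee^{i\theta N_n};\nu>n].
\]
On $\{\nu>n\}$ we have $N_n\le W$. By Lemma \ref{l:cycle}, both functions are therefore holomorphic in $|z|<\ee^{c_0}$ and $p$-H\"older in $\theta$, locally uniformly in $z$.

The pair $(\nu,W)$ takes the values $(1,0)$ and $(2,1)$ with positive probability. So, for $|z|\le1$ and $|\theta|\le\pi$, the equality $F_\theta(z)=1$ forces $z=1$ and $\theta=0$. By compactness, for $\theta_0\le|\theta|\le\pi$ the function $1-F_\theta$ is bounded away from zero on a disc of radius larger than $1$. Cauchy's formula gives the second estimate.

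Next, $F_0'(1)=G_0(1)=\fE_0[\nu]$. Choose $r\in(1,\ee^{c_0})$ such that $|1-F_0(z)|\ge c|1-z|$ for $|z|\le r$. For small $\theta$, Rouch\'e's theorem shows that $1-F_\theta$ has exactly one zero $1/\lambda=1+O(|\theta|^p)$ in this disc. The residue theorem gives
\[
\varphi_n(\theta)=\frac{\lambda\,G_\theta(1/\lambda)}{F_\theta'(1/\lambda)}\,\lambda^n+\frac1{2\pi i}\oint_{|z|=r}\frac{G_\theta(z)}{1-F_\theta(z)}\,\frac{\d z}{z^{n+1}} .
\]
The prefactor is $1+O(|\theta|^p)$. The integral vanishes at $\theta=0$, hence is $O(|\theta|^pr^{-n})$.
\end{proof}

\subsection{Renewal estimates}
For $\chi:(0,\infty)\to\mathbb C$, write $\widehat\chi(s):=\int_0^\infty\chi(x)x^{-s-1}\d x$.

\begin{lemma}\label{l:renewal}
Let $\chi$ be continuous, with $|\chi(x)|\le Cx^\kappa\min(x,1/x)^\eta$ for some $\eta>0$. As $\theta\downarrow0$, we have $\sum_{k\ge1}E[\chi(\theta\Pi_k)]=O(\theta^\kappa)$. If moreover $\sum_{s\in\cR}|\widehat\chi(s)|<\infty$, then
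\[
\sum_{k\ge1}E[\chi(\theta\Pi_k)]=\frac1m\sum_{s\in\cR}\widehat\chi(s)\,\theta^s+o(\theta^\kappa).
\]
Finally, $\sum_{k\ge1}E[\Pi_k^\kappa;\theta\Pi_k\le1]\sim m^{-1}\log(1/\theta)$.
\end{lemma}

\begin{proof}
The measure $\mathcal U:=\sum_{k\ge1}E[\Pi_k^\kappa;\log\Pi_k\in\cdot\,]$ is the renewal measure of a random walk with mean step $m>0$. By the renewal theorem on the line \cite[XI.9]{feller}, it is uniformly bounded on unit intervals, and $\mathcal U(u+\cdot)$ converges vaguely as $u\to+\infty$. Under (b), the limit is $m^{-1}$ times Lebesgue measure. Otherwise $u$ is taken in $h\Z$, and the limit is $h/m$ times counting measure on $h\Z$. Since $\mathcal U(\R_-)\le\sum_k\Lambda(\kappa/2)^k<\infty$, the last assertion follows.

The function $\chi_1(u):=\ee^{-\kappa u}\chi(\ee^u)$ is continuous and $O(\ee^{-\eta|u|})$. The sum under study is $\theta^\kappa\int\chi_1(\log\theta+u)\,\mathcal U(\mathrm du)$. Up to $o(1)$, this integral equals $\widehat\chi(\kappa)/m$ under (b), and $\frac hm\sum_{l\in\Z}\chi_1(\log\theta+lh)$ otherwise. The latter is a continuous periodic function of $\log\theta$, with Fourier series $m^{-1}\sum_{s\in\cR}\widehat\chi(s)\theta^{s-\kappa}$.
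\end{proof}

\section{Reduction to Kesten's series}\label{s:reduction}

\begin{proposition}\label{p:main}
As $\theta\to0$,
\begin{equation}\label{e:main}
\log\lambda(\theta)=\psi(\theta)+O(|\theta|^{2p}).
\end{equation}
If $\kappa>1$, then more precisely
\begin{equation}\label{e:main2}
\log\lambda(\theta)=\psi(\theta)-\frac{\mu(1-\mu)}{2v}\,\theta^2+o(\theta^2).
\end{equation}
\end{proposition}

In this section $z:=\ee^{i\theta}$ and $f:=E_\omega[z^Y]$.

\subsection{Suppressing immigration}
Define
\[
H(j):=\fE_j[z^W\lambda^{-\nu}],\qquad H_0(j):=\fE_j[z^{W'}]=E[f^j].
\]
For small $\theta$ we have $|z^{W''}\lambda^{-\nu}-1|\le C|\theta|^p\ee^{c_0\nu}(1+(W'')^p)$. Also $|f^j-1|\le\min(2,j|\theta|R)$. Lemma \ref{l:cycle} therefore yields
\begin{equation}\label{e:H}
|H(j)-H_0(j)|\le C|\theta|^p(1+j)^{\eta_0},\qquad|H_0(j)-1|\le C|\theta|^pj^p.
\end{equation}
Since $H(0)=1$, the Markov property gives $\lambda H(j)=\sum_l\mathsf P(j,l)z^lH(l)$. Summing against $\varpi$, we obtain
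\begin{equation}\label{e:eigen}
(\lambda-1)\sum_j\varpi(j)H(j)=\sum_j\varpi(j)(z^j-1)H(j).
\end{equation}
As $\varpi$ has a moment of order $p+\eta_0$, \eqref{e:H} and \eqref{e:eigen} imply
\begin{equation}\label{e:I}
\lambda-1=I+O(|\theta|^{2p}),\qquad I:=\sum_j\varpi(j)(z^j-1)H_0(j).
\end{equation}

\subsection{Proof of \eqref{e:main}}
We now let $f$, $U$ and $R'=E_\omega[Y]$ refer to one environment, and take $R$ independent of it. Put
\begin{align*}
u_1&:=1+R(1-f),&u_2&:=1+R(1-zf),\\
\tilde u_1&:=1-i\theta RR',&\tilde u_2&:=1-i\theta R(1+R').
\end{align*}
These four numbers have real part at least $1$. By \eqref{e:stat}, $I=E[1/u_2-1/u_1]$. Hence $I-\psi(\theta)=E[\Delta]$, where
\begin{equation}\label{e:Delta}
\Delta:=\Big(\frac1{u_2}-\frac1{\tilde u_2}\Big)-\Big(\frac1{u_1}-\frac1{\tilde u_1}\Big)=R\Big(\frac{(z-1)f}{u_1u_2}-\frac{i\theta}{\tilde u_1\tilde u_2}\Big).
\end{equation}
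We have $E_\omega[Y^2]=R'U$ and $E_\omega[(1+Y)^2]\le3(1+R')U$. Taylor's formula gives
\[
|u_1-\tilde u_1|\le\tfrac12\theta^2RR'U,\qquad|u_2-\tilde u_2|\le\tfrac32\theta^2R(1+R')U.
\]
Dividing by $|\tilde u_1|\ge|\theta|RR'$ and $|\tilde u_2|\ge|\theta|R(1+R')$ removes the factor $R$:
\[
|1/u_1-1/\tilde u_1|+|1/u_2-1/\tilde u_2|\le2|\theta|U.
\]
The first expression in \eqref{e:Delta} thus gives $|\Delta|\le\min(4,2|\theta|U)$. Since $|(z-1)f-i\theta|\le\theta^2(R'+\frac12)\le2\theta^2U$, the second gives $|\Delta|\le\min(2|\theta|R,4\theta^2RU)$. Altogether,
\begin{equation}\label{e:Dbound}
|\Delta|\le4\min(1,|\theta|R)\min(1,|\theta|U)\le4|\theta|^{2p}R^pU^p.
\end{equation}
By independence and Lemma \ref{l:U}, $E[\Delta]=O(|\theta|^{2p})$. Combined with \eqref{e:I} and $\log\lambda=\lambda-1+O(|\theta|^{2p})$, this proves \eqref{e:main}.

\subsection{Proof of \eqref{e:main2}}
Here $p=1$. We have $\psi(\theta)=E[i\theta R/(\tilde u_1\tilde u_2)]=i\theta\mu+o(\theta)$, and so $\lambda=1+i\theta\mu+o(\theta)$. For fixed $j$, dominated convergence and \eqref{e:wald} give
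\[
\frac{H(j)-H_0(j)}\theta\to i\,\fE_j[W''-\mu\nu]=0,\qquad\frac{H_0(j)-1}\theta\to ij\mu .
\]
Using \eqref{e:H} for domination, \eqref{e:eigen} becomes
\[
(\lambda-1)\big(1+i\theta\mu^2+o(\theta)\big)=I+o(\theta^2).
\]
By \eqref{e:Delta}, $\Delta/\theta^2\to-R(R'+\frac12)$ a.s. In view of \eqref{e:Dbound}, $I=\psi(\theta)-\theta^2\mu(\mu+\frac12)+o(\theta^2)$. Consequently
\[
\log\lambda=\psi(\theta)+\theta^2\big(-\mu(\mu+\tfrac12)+\mu^3+\tfrac12\mu^2\big)+o(\theta^2).
\]
The coefficient of $\theta^2$ equals $-\frac12\mu(1-\mu)(1+2\mu)$, as claimed.\qed

\section{Asymptotics of the exponent}\label{s:psi}

Changing $\theta$ into $-\theta$ conjugates $\lambda$, $\psi$ and $\Psi_y$, so it suffices to consider $\theta>0$.

\subsection{A renewal equation}
Let $Q:=(R+\xi)(R'+\xi')$, where $\xi'$ is a further independent uniform variable, and let
\[
K(x):=ix\,E\Big[\frac{1+ixQ}{(1-ixQ)^3}\Big],\qquad M(s):=-\frac{\pi D(s)^2}{\sin\pi s}\,(-i)^s.
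\]
Thus $K(x)$ is the expected integral of $\partial_a\partial_b(1-ixab)^{-1}$ over the square $[R,R+1]\times[R',R'+1]$. Equivalently, it is the expected alternating sum of $(1-ixab)^{-1}$ over the four corners. It follows that
\begin{equation}\label{e:K}
|K(x)|\le\min(4,x),\qquad|K(x)-ix|\le Cx^{1+p}.
\end{equation}
Replacing $R$ by $\rho_0(1+R)$ in the definition of $\psi$, we find $\psi(\theta)=E[\psi(\theta\rho_0)]+E[K(\theta\rho_0)]$. Now $\Pi_k\to0$ a.s., and $\psi$ is bounded and continuous with $\psi(0)=0$. Iteration therefore gives
\begin{equation}\label{e:series}
\psi(\theta)=\sum_{k\ge1}E[K(\theta\Pi_k)].
\end{equation}

For $0<\Re s<1$, a rotation of the contour shows that
\[
\int_0^\infty ix\frac{1+ix}{(1-ix)^3}\frac{\d x}{x^{s+1}}=-(-i)^s\int_0^\infty\frac{1-u}{(1+u)^3}\frac{\d u}{u^s}=-(-i)^s\frac{\pi s^2}{\sin\pi s},
\]
the middle integral being $B(1-s,2+s)-B(2-s,1+s)$. Since $s^2E[Q^{s-1}]=D(s)^2$, Fubini's theorem yields
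\begin{equation}\label{e:mellin}
\widehat K(s)=M(s),\qquad0<\Re s<1.
\end{equation}
In closed substrips of $0<\Re s<\kappa+1$, we have
\begin{equation}\label{e:Mdecay}
|M(s)|\le C|s|^2\ee^{-\pi|\Im s|/2}\qquad\text{for }|\Im s|\ge1.
\end{equation}
Observe also that, for all $\kappa<2$ and $\theta>0$,
\begin{equation}\label{e:RePsi}
\Re\Psi_y(\theta)=-\frac\pi{2m}\sum_{s\in\cR}\frac{D(s)^2}{\sin(\pi s/2)}\,\theta^s .
\end{equation}

\begin{proposition}\label{p:psi}
As $\theta\downarrow0$, the following holds.
\begin{itemize}
\item If $\kappa\notin\{1,2\}$, then $\psi(\theta)=i\theta\mu+\Psi(\theta)+o(\theta^\kappa)$.
\item If $\kappa=1$, then $\psi(\theta)=\Psi_1(\theta)+\theta e(\theta)$, where $\Re e(\theta)\to0$, and $e(t\theta)-e(\theta)\to0$ locally uniformly in $t>0$.
\item If $\kappa=2$, then $\psi(\theta)=i\theta\mu-(1+o(1))\,\theta^2\log(1/\theta)/(mv^2)$.
\end{itemize}
\end{proposition}

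\begin{proof}
We apply Lemma \ref{l:renewal} to \eqref{e:series}; its hypotheses follow each time from \eqref{e:K} and \eqref{e:Mdecay}. For $\kappa<1$, take $\chi=K$.

For $1<\kappa<2$, take $\chi(x)=K(x)-ix$ and use $\sum_kE[\Pi_k]=\mu$. The function
\[
\int_0^1(K(x)-ix)\frac{\d x}{x^{s+1}}+\int_1^\infty K(x)\frac{\d x}{x^{s+1}}+\frac i{1-s}
\]
is meromorphic in $0<\Re s<2$. It equals $\widehat K$ for $\Re s<1$ and $\widehat\chi$ for $\Re s>1$. Hence $\widehat\chi=M$ on $\cR$.

For $\kappa=1$, take first $\chi=\Re K$ and then $\chi(x)=K(tx)/t-K(x)$. Both transforms are holomorphic in $0<\Re s<1+p$. By \eqref{e:mellin}, they equal $-\pi D(s)^2/(2\sin(\pi s/2))$ and $(t^{s-1}-1)M(s)$ respectively. The first choice and \eqref{e:RePsi} give $\Re e(\theta)\to0$. Since $D(1)=1$, the second transform takes the value $-i\log t$ at $s=1$. Thus
\[
\psi(t\theta)/t-\psi(\theta)=\Psi_1(t\theta)/t-\Psi_1(\theta)+o(\theta),
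\]
that is, $e(t\theta)-e(\theta)\to0$. For a measurable function $e$, such a convergence is automatically locally uniform \cite[Theorem 1.2.1]{bgt}.

For $\kappa=2$, we have $4E[Q]=v^{-2}$ and $E[Q^{3/2}]<\infty$. Expanding $K$ gives
\[
\big|K(x)-ix+v^{-2}x^2\indic{x\le1}\big|\le Cx^2\min(x,1/x)^{1/2}.
\]
The first and last assertions of Lemma \ref{l:renewal} conclude the proof.
\end{proof}

When $\kappa=1$, we have $\Psi_y(\theta)=\Psi_1(\theta)-i\theta m^{-1}\log y$ and $\mu_y=m^{-1}\log y+\Im e(1/y)$. Hence, as $y\to\infty$,
\begin{equation}\label{e:mu}
\mu_y\sim m^{-1}\log y,\qquad\text{and}\qquad\mu_{y'}-\mu_y\to0\ \text{ if }y'/y\to1.
\end{equation}
In all cases $ya_y^{-2p}\to0$. Propositions \ref{p:main} and \ref{p:psi} therefore give, for each fixed $t\in\R$,
\begin{equation}\label{e:pointwise}
y\big(\log\lambda(\theta)-i\theta\mu_y-\Psi_y(\theta)\big)\longrightarrow0,\qquad\theta=t/a_y,\quad y\to\infty.
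\end{equation}

\subsection{Non-degeneracy}

\begin{lemma}\label{l:nondeg}
For $y\ge2$ and $t\in\R$, we have $y\Re\Psi_y(t/a_y)\le-c|t|^\kappa$. If $\theta_0$ is small enough, then
\[
|\lambda(t/a_n)|^n\le C\exp(-c|t|^{\kappa\wedge1})\qquad\text{for }|t|\le\theta_0a_n.
\]
If $\kappa<2$, then $\fP_0(W>t)\le Ct^{-\kappa}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\kappa<2$ and $r(\theta):=-\theta^{-\kappa}\Re\Psi_y(\theta)$. By \eqref{e:RePsi}, $r$ is a continuous $h$-periodic function of $\log\theta$, with mean $\pi D(\kappa)^2/(2m\sin(\pi\kappa/2))>0$. Under (b) it is constant, and $h>0$ may be chosen freely. From $\fE_0[\ee^{i\theta W}\lambda^{-\nu}]=1$ and Lemma \ref{l:cycle}, we get
\[
\fE_0[\ee^{i\theta W}]-1=\fE_0[\ee^{i\theta W}(1-\lambda^{-\nu})]=\fE_0[\nu]\log\lambda+O(\theta^{2p}).
\]
Since $\log|\lambda(\theta)|=-\theta^\kappa(r(\theta)+o(1))$, it follows that
\begin{equation}\label{e:cos}
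\fE_0[1-\cos\theta W]=\fE_0[\nu]\,\theta^\kappa(r(\theta)+o(1)).
\end{equation}
For integers $k\ge1$ we have $0\le1-\cos kx\le k^2(1-\cos x)$. Applying \eqref{e:cos} along $\theta\ee^{-lh}$, $l\to\infty$, gives $0\le k^\kappa r(k\theta)\le k^2r(\theta)$. If $r$ vanished at some $\theta$, it would vanish on the dense set of points $k\theta\ee^{-lh}$, and its mean would be zero. So $\inf r>0$, which proves the first two bounds. The third follows from \eqref{e:cos} and the inequality $\fP_0(W>2/u)\le u^{-1}\int_{-u}^u\fE_0[1-\cos\theta W]\d\theta$.

For $\kappa=2$ the first bound is clear, and $n\log|\lambda(t/a_n)|\le-ct^2\log(a_n/|t|)/\log n$. This is at most $-ct^2$ for $|t|\le\sqrt{a_n}$, and at most $-c|t|$ for $\sqrt{a_n}\le|t|\le\theta_0a_n$.
\end{proof}

\begin{lemma}\label{l:laws}
The variables $S_y$ exist, and are the marginals of a subordinator if $\kappa<1$. The family $(S_y/a_y)_{y\ge2}$ is tight, and for $y\ge2$,
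\begin{equation}\label{e:g}
\|g_y^{(k)}\|_\infty\le C_k\,a_y^{-k-1}\quad(k\ge0),\qquad\|\partial_yg_y\|_\infty\le\frac C{ya_y}.
\end{equation}
Moreover $|q_n'(x)|\le Cw_n^{-2}$, for all $x$ if $\kappa\ge1$, and for $x\ge\eta n^\kappa$ with $C=C(\eta)$ if $\kappa<1$.
\end{lemma}

\begin{proof}
Existence is obvious for $\kappa=2$. Otherwise put $y_l:=y\ee^{\kappa lh}$, so that $y_l\Psi_{y_l}(\theta\ee^{-lh})=y\Psi_y(\theta)$. By \eqref{e:pointwise} and Lemma \ref{l:power}, the characteristic function of $\ee^{-lh}(N_{\lfloor y_l\rfloor}-y_l\mu_{y_l})$ converges to the continuous function $\exp(y\Psi_y)$. L\'evy's theorem applies. For $\kappa<1$ the limits are nonnegative, and their laws form a convolution semigroup.

At $\theta=t/a_y$, both $|y\Psi_y(\theta)|$ and $y|\partial_y(y\Psi_y(\theta))|$ are at most $C|t|^\kappa(1+|\log|t||)$. This gives tightness. Together with Lemma \ref{l:nondeg} and Fourier inversion, it also gives \eqref{e:g}, and hence the bound on $q_n'$ for $\kappa\ge1$. For $\kappa<1$,
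\[
P(\Xi_n\ge x)=\frac1{2\pi}\int_\R\ee^{x\Psi(\theta)}\,\frac{1-\ee^{-i\theta n/2}}{i\theta}\d\theta,
\]
so that $|q_n'(x)|\le C\int|\theta|^{2\kappa-1}\ee^{-cx|\theta|^\kappa}\d\theta\le Cx^{-2}$.
\end{proof}

\section{From hitting times to the position}\label{s:cut}

Call $y\ge1$ a cut point if the walk never jumps from $y$ to $y-1$. Let $\zeta$ be the smallest cut point, and define
\[
b(z,r):=\bP\big(\tau(-1)=\infty,\ \tau(\zeta)>r,\ X_r=z\big),\qquad\bar b(r):=\sum_zb(z,r).
\]
Note that $b(z,r)=0$ unless $0\le z\le r$ and $r-z$ is even. Put $k_n:=\lceil(\log n)^{3/2}\rceil$.

\begin{lemma}\label{l:cut}
We have $\bP(\tau(-k)<\infty)\le C\ee^{-ck}$ and $\bar b(r)=\fP_0(\nu+2W>r)/\fE_0[\nu]$. Uniformly in $x>k_n$,
\begin{equation}\label{e:conv}
\bP(X_n=x)=\sum_{z=0}^{k_n}\sum_{r=0}^nb(z,r)\,\bP(\tau(x-z)=n-r)+O(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The representation of Section \ref{s:cycles} gives
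\[
\bP(\zeta>k)=\lim_{n\to\infty}\fP_0(Z_{n-k}\neq0,\dots,Z_{n-1}\neq0)\le\sum_{l>k}l\,\fP_0(\nu=l)\le C\ee^{-ck},
\]
because a cycle of length $l$ covering a given generation has at most $l$ possible starting points. By translation invariance, $\bP(\tau(-k)<\infty)$ is the probability of visiting $0$ after $\tau(k)$, which is at most $\bP(\zeta>k)$.

The quenched probability of an event determined before $\tau(y)$ depends only on $(\omega_x)_{x<y}$. The quenched probability of an event on which the walk started at $y$ never visits $y-1$ depends only on $(\omega_x)_{x\ge y}$. These two quantities are independent, whence
\[
\bP(\tau(-1)=\infty,\zeta=y,\tau(y)=t)=\fP_0(\nu=y,\ y+2W=t)\,\bP(\tau(-1)=\infty).
\]
The gambler's ruin formula gives $\bP(\tau(-1)=\infty)=E[1/(1+R)]=\varpi(0)$. With \eqref{e:wald}, this proves the formula for $\bar b$.

Now decompose $\{X_n=x\}$ according to the last cut point $x-z$ reached by time $n$. The same independence yields
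\[
\bP(X_n=x)=\bP(X_n=x,\tau(\zeta)>n)+\sum_{z=0}^{x-1}\sum_{r=0}^nb(z,r)\,\bP(\tau(x-z)=n-r).
\]
On $\{\tau(\zeta)>r\}$ we have $X_r<\zeta$. So the first term and the terms with $z>k_n$ contribute at most $(n+2)\bP(\zeta>k_n)=O(n^{-2})$.
\end{proof}

By \eqref{e:wald}, $\sum_r\bar b(r)=1/v$ if $\kappa>1$. By Lemmas \ref{l:cycle} and \ref{l:nondeg}, $\bar b(r)\le C(1+r)^{-\kappa}$ if $\kappa<2$. In every case,
\begin{equation}\label{e:bsum}
\sum_{r\le n}\bar b(r)\le C\,a_{\ell_n}/w_n,
\end{equation}
since $a_{\ell_n}/w_n$ is of order $n^{1-\kappa}$, $\log n$ or $1$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$.

\section{Proof of Theorem \ref{t:llt}}\label{s:t1}

\subsection{The hitting times}
By Fourier inversion, the left-hand side of \eqref{e:llt} is at most
\begin{equation}\label{e:fourier}
\frac1{2\pi}\int_\R\Big|\varphi_n(\theta)\ee^{-i\theta n\mu_n}\indic{|\theta|\le\pi}-\ee^{n\Psi_n(\theta)}\Big|\d t,\qquad\theta=t/a_n.
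\end{equation}
By Lemma \ref{l:power}, we may replace $\varphi_n\indic{|\theta|\le\pi}$ by $A\lambda^n\indic{|\theta|\le\theta_0}$ at an exponentially small cost. The integrand then tends to $0$ by \eqref{e:pointwise}, and it is dominated thanks to Lemma \ref{l:nondeg}. This proves \eqref{e:llt}.

Sum \eqref{e:llt} over the window $|j-n\mu_n|\le La_n$ and use \eqref{e:g}. On this window, the $\ell^1$ distance between the laws of $N_n$ and $\lfloor n\mu_n+S_n\rfloor$ tends to $0$. By tightness, the second law gives the window a mass arbitrarily close to $1$ when $L$ is large. Convergence in total variation follows. The same argument will give the corresponding statement for $X_n$ once \eqref{e:lltX} is proved.

\subsection{The distribution function of the position}
We claim that
\begin{equation}\label{e:kolm}
\sup_{x\in\Z}|\bP(X_n\ge x)-P(\Xi_n\ge x)|\to0.
\end{equation}
By Lemma \ref{l:laws}, $\Xi_n/n^\kappa$ is tight in $(0,\infty)$ if $\kappa<1$, and $(\Xi_n-\ell_n)/w_n$ is tight in $\R$ if $\kappa\ge1$. By monotonicity, it suffices to consider $x$ in the corresponding compact ranges. There, the result for hitting times gives
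\[
\bP(\tau(x)\le n)=P\big(2S_x\le n-x(1+2\mu_x)\big)+o(1).
\]
If $\kappa<1$, then $\mu_x=0$ and $x=o(a_x)$, so this is $P(\Xi_n\ge x)+o(1)$ by \eqref{e:g}. If $\kappa\ge1$, then $x\sim\ell_n$ and, using \eqref{e:mu} when $\kappa=1$,
\[
n-x(1+2\mu_x)=\frac{\ell_n-x}{v_n}+2x(\mu_{\ell_n}-\mu_x)=\frac{\ell_n-x}{v_n}+o(a_{\ell_n}).
\]
By \eqref{e:g} and tightness, the total variation distance between $S_x$ and $S_{\ell_n}$ tends to $0$. So again $\bP(\tau(x)\le n)=P(\Xi_n\ge x)+o(1)$. Finally,
\[
\bP(\tau(x+k_n)\le n)-\bP(\tau(-k_n)<\infty)\le\bP(X_n\ge x)\le\bP(\tau(x)\le n).
\]
As $k_n=o(w_n)$, this proves \eqref{e:kolm}.

\subsection{The sites $x\ge\eta\ell_n$}
Fix $\eta,\delta\in(0,1)$; constants may depend on $\eta$ but not on $\delta$. Let $x,x'\in n+2\Z$ with $\eta\ell_n\le x\le x'\le x+\delta w_n$. We show that, uniformly,
\begin{equation}\label{e:equi}
w_n|\bP(X_n=x)-\bP(X_n=x')|\le C\delta+o(1).
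\end{equation}
If $x>n$, both probabilities vanish. Otherwise, for $0\le z\le k_n$, the sites $y=x-z$ and $y'=x'-z$ lie in $[\eta\ell_n/2,2n]$ and have the same parity. By \eqref{e:llt} and \eqref{e:g},
\[
\sup_t|\bP(\tau(y)=t)-\bP(\tau(y')=t)|\le\frac{o(1)}{a_y}+\frac{C\delta w_n}{ya_y}+C\,\frac{|y'(1+2\mu_{y'})-y(1+2\mu_y)|}{a_y^2}.
\]
If $\kappa\ne1$, the last numerator is at most $C\delta w_n\le C\delta a_{\ell_n}$. If $\kappa=1$, \eqref{e:mu} bounds it by $C\delta w_n\log n+o(y)\le C\delta\ell_n+o(y)$. Since $w_n\le C\ell_n$, the supremum is in all cases at most $(C\delta+o(1))/a_{\ell_n}$. Inserting this in \eqref{e:conv} and using \eqref{e:bsum} gives \eqref{e:equi}.

Let $k:=\lfloor\delta w_n/2\rfloor$, and average \eqref{e:equi} over $x'=x,x+2,\dots,x+2k-2$. Using \eqref{e:kolm} and then the bound on $q_n'$, we get
\begin{align*}
w_n\bP(X_n=x)&=\frac{w_n}k\,P(x\le\Xi_n<x+2k)+O(\delta)+o(1)\\
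&=2w_nq_n(x)+O(\delta)+o(1).
\end{align*}
As $\delta$ is arbitrary, \eqref{e:lltX} holds on $x\ge\eta\ell_n$. This completes the case $\kappa<1$.

\subsection{The sites $x\le\eta\ell_n$}
Let $\kappa\ge1$. We need the following bound, which is deduced from \eqref{e:llt} in the Appendix.

\begin{lemma}\label{l:lld}
There are $\eta_1\in(0,\frac14)$ and $C$ such that, for large $n$ and $y\le\eta_1\ell_n$, we have $\fP_0(N_y\ge n/24)\le Cy/n$. If in addition $y\ge k_n$ and $j\ge n/8$, then $\fP_0(N_y=j)\le Cy/(na_y)$.
\end{lemma}

Let $\eta\le\eta_1$. The densities $w_nq_n(\ell_n+w_n\,\cdot\,)$ are tight and uniformly Lipschitz, so they vanish uniformly at infinity. Since $w_n=o(\ell_n)$, we get $w_n\sup_{x\le\eta\ell_n}q_n(x)\to0$. Next, $k_n/n=o(1/w_n)$, and
\[
\bP(X_n\le2k_n)\le\bP(\tau(3k_n)>n)+\bP(\tau(-k_n)<\infty)\le Ck_n/n.
\]
For $2k_n<x\le\eta\ell_n$ we use \eqref{e:conv}. Since $b(z,r)\le\bar b(r)\le C/r$ and $\sum_t\bP(\tau(y)=t)=1$, the terms with $r>n/2$ contribute at most $Ck_n/n$. Lemma \ref{l:lld} applies to the terms with $r\le n/2$. Together with \eqref{e:bsum}, it yields
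\[
w_n\bP(X_n=x)\le o(1)+C\sup_{k_n\le y\le\eta\ell_n}\frac{y\,a_{\ell_n}}{n\,a_y},
\]
with $C$ independent of $\eta$. If $\kappa=1$, the supremum equals $v_n$ and tends to $0$. If $\kappa>1$, its upper limit is at most $\eta^{1-1/\kappa}$. Letting $\eta\to0$ finishes the proof of Theorem \ref{t:llt}.\qed

\section{Proof of Theorem \ref{t:rate}}\label{s:t2}

If $\kappa\le1$, we take $p=\gamma/2$. In all cases $\gamma\le2p$ and $\gamma-\kappa<p$.

\subsection{Expansion of the exponent}
Let $0<\sigma<\min(\kappa,1)$. Mellin inversion of \eqref{e:mellin}, inserted in \eqref{e:series}, gives
\[
\psi(\theta)=\frac1{2\pi i}\int_{\Re s=\sigma}M(s)\,\frac{\Lambda(s)}{1-\Lambda(s)}\,\theta^s\d s,\qquad\theta>0.
\]
Choose $\gamma<\gamma'<\min(\kappa',\kappa+1)$ such that $(\gamma,\gamma']$ contains no integer. We move the line of integration to $\Re s=\gamma'$.

To justify this, note that the functions $\Lambda(\cdot+it)$, $t\in\R$, form a normal family in $0<\Re s<\kappa'$. No limit point is identically $1$, because $|\Lambda|\le\Lambda(\kappa/2)<1$ on $\Re s=\kappa/2$. By (c) and Hurwitz's theorem, no limit point takes the value $1$ at $\gamma'$. Hence $|1-\Lambda|$ is bounded below on $\Re s=\gamma'$. Moreover, take a limit point along some sequence $t_k\to+\infty$, and a segment $[\sigma,\gamma']+it$ on which it omits the value $1$. Then $|1-\Lambda|$ is bounded below on the segments $[\sigma,\gamma']\pm i(t+t_k)$ for large $k$. In view of \eqref{e:Mdecay}, the shift is legitimate, and the new integral is $O(\theta^{\gamma'})$.

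Each pole crossed contributes the opposite of its residue.
\begin{itemize}
\item A root $s\in\cR\setminus\{1\}$ has $\Lambda'(s)=m$, and contributes $M(s)\theta^s/m$.
\item If $\kappa>1$, the pole of $M$ at $1$ contributes $i\theta\Lambda(1)/(1-\Lambda(1))=i\theta\mu$.
\item If $\kappa=1$, the pole at $1$ is double. For $s=1+u$, the integrand is
\[
\frac{i\theta}{mu^2}\Big(1+u\Big(\log(-i\theta)+2D'(1)+m-\frac{\Lambda''(1)}{2m}\Big)+O(u^2)\Big).
\]
The contribution is $m^{-1}(-i\theta)\log(-i\theta)+i\theta\mu_*$.
\item If $\gamma$ is an integer, the pole of $M$ at $\gamma$ contributes $O(\theta^\gamma)$. For $\gamma=2$ we have $D(2)=1/v$, and the contribution is $\theta^2v^{-2}\Lambda(2)/(\Lambda(2)-1)$.
\end{itemize}
Thus $\psi(\theta)=i\theta\mu+\Psi(\theta)+O(\theta^\gamma)$ if $\kappa\ne1$. If $\kappa=1$, then $e(\theta)=i\mu_*+O(\theta^{\gamma-1})$, which gives the expansion of $\mu_n$. In case (iii), we take $\gamma=2$ and use \eqref{e:main2} to obtain
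\begin{equation}\label{e:second}
\log\lambda(\theta)=i\theta\mu+\Psi(\theta)+c_2\theta^2+o(\theta^2).
\end{equation}
Here $c_2>0$, because $\Lambda(2)>1$ and $1/v>1>\mu(1-\mu)/2$.

\subsection{Conclusion of the proof}
(i) We combine the preceding expansions with \eqref{e:main}, Lemmas \ref{l:power} and \ref{l:nondeg}, and the inequality $|\ee^a-\ee^b|\le|a-b|\max(|\ee^a|,|\ee^b|)$. For $\theta=t/a_n\in[-\theta_0,\theta_0]$, this gives
\begin{equation}\label{e:cf}
\big|\varphi_n(\theta)\ee^{-i\theta n\mu_n}-\ee^{n\Psi_n(\theta)}\big|\le Cn^{1-\gamma/\kappa}(|t|^p+t^2)\ee^{-c|t|^{\kappa\wedge1}}+C|\theta|^p\ee^{-cn}.
\end{equation}
The range $|\theta|>\theta_0$ contributes an exponentially small amount to \eqref{e:fourier}, which is therefore $O(n^{1-\gamma/\kappa})$. By Esseen's inequality \cite[XVI.3]{feller}, the Kolmogorov distance is at most $C\|g_n\|_\infty/\theta_0$ plus the integral of the left-hand side of \eqref{e:cf} against $\mathrm d\theta/|\theta|$ on $[-\theta_0,\theta_0]$. This is again $O(n^{1-\gamma/\kappa})$.

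(ii) In the nonzero terms of \eqref{e:conv} we have $z\le r$ and $x-z=nv+O(a_n)$. By (i) and \eqref{e:g},
\[
\bP(\tau(x-z)=n-r)=g_{nv}\Big(\frac{nv-x}{2v}\Big)+\frac1{a_n}\,O\Big(n^{1-\gamma/\kappa}+\frac{a_n}n+\min\Big(1,\frac r{a_n}\Big)\Big).
\]
The main term equals $2vq_n(x)$. The weights in \eqref{e:conv} have total mass $1/v+O(n^{1-\kappa})$, and $\sum_r\bar b(r)\min(1,r/a_n)\le Ca_n^{1-\kappa}$. Since $n^{1-\kappa}\le a_n^{1-\kappa}=a_n/n=n^{1/\kappa-1}$, the claim follows.

(iii) By \eqref{e:second}, for fixed $t$ and $\theta=t/a_n$,
\[
n^{2/\kappa-1}\Big(\varphi_n(\theta)\ee^{-i\theta n\mu}-\ee^{n\Psi(\theta)}(1+c_2n\theta^2)\Big)\longrightarrow0.
\]
The factor $A(\theta)=1+O(n^{-1/\kappa})$ is harmless here, as $\kappa>1$. Up to exponentially small terms, \eqref{e:cf} with $\gamma=2$ provides domination. Fourier inversion gives \eqref{e:edge}.

The density of $S_y/a_y$ depends continuously and periodically on $\log y$, as do its derivatives, and its second derivative is not identically zero. Hence there is an interval of length $ca_n$ on which $g_n''$ has constant sign and modulus at least $cn^{-3/\kappa}$. By \eqref{e:edge}, the left-hand side of \eqref{e:llt} is at least $cn^{1-2/\kappa}$ for large $n$. Summing \eqref{e:edge} over this interval gives the same lower bound for the Kolmogorov distance, because replacing the sum of $g_n$ by its integral costs only $O(1/a_n)=o(n^{1-2/\kappa})$.\qed

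\section{Appendix}

\subsection{Proof of Lemma \ref{l:lld}}
If $\kappa>1$, the first bound is Markov's inequality. Let $\kappa=1$. The first $y$ immigrants belong to the first $y$ cycles, so $N_y$ is at most a sum of $y$ independent copies of $W$. By Lemma \ref{l:nondeg}, one of these exceeds $n$ with probability at most $Cy/n$. The sum of the copies truncated at $n$ has variance at most $Cyn$, and mean at most $Cy\log n\le n/48$ if $\eta_1$ is small. Chebyshev's inequality gives the first bound. In both cases we also have $\fP_0(W\ge n/24)\le C/n$.

For the second bound, consider the consecutive zeros $k$ and $k+l$ of $Z$ such that $k\le y/2<k+l$. For each $l$ there are at most $l$ possible values of $k$. The event $\{l>y/4\}$ thus has probability at most $C\ee^{-cy}\le Cn^{-2}$, which is smaller than the required bound.

Fix $k$ and $l\le y/4$; both $k$ and $y-k-l$ then lie in $[y/4,y]$. By the Markov property, the contribution of $(k,l)$ to $\fP_0(N_y=j)$ is at most
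\[
\sum_{j_1+j_2+j_3=j}\fP_0(N_k=j_1)\,\fP_0(\nu=l,W=j_2)\,\fP_0(N_{y-k-l}=j_3).
\]
By \eqref{e:llt} and \eqref{e:g}, the first and third factors are each at most $C/a_y$. One of $j_1,j_2,j_3$ is at least $n/24$. If it is $j_1$, we bound the third factor by $C/a_y$; otherwise we bound the first. The sum is therefore at most
\[
\frac C{a_y}\Big(\frac yn\,\fP_0(\nu=l)+\fP_0(\nu=l,W\ge n/24)\Big).
\]
Multiplying by $l$ and summing over $l\le y/4$ gives $Cy/(na_y)$.\qed

\subsection{Proof of Corollary \ref{c:beta}}
For $0<\Re s<\alpha$ we have
\[
\Lambda(s)=\frac{\Gamma(\alpha-s)\Gamma(\beta+s)}{\Gamma(\alpha)\Gamma(\beta)}.
\]
This gives (a) and the values of $m$, $\mu$ and $\Lambda(2)$, while (b) is clear. By \cite{cl}, $1/(1+R)$ has law $\mathrm{Beta}(\kappa,\beta)$. For $0<s<\kappa$, it follows that
\[
D(s)=(1-\Lambda(s))\,E[(1+R)^s]=(1-\Lambda(s))\,\frac{B(\kappa-s,\beta)}{B(\kappa,\beta)},
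\]
and this tends to $m/B(\kappa,\beta)$ as $s\uparrow\kappa$.

It remains to check (c). Let $s=\sigma+it$ with $\kappa<\sigma<\kappa'$. If $t=0$, then $\Lambda(s)>1$. If $t>0$, Euler's product shows that an argument of $\Lambda(s)$ is
\[
\sum_{k\ge0}\Big(\arctan\frac t{\alpha-\sigma+k}-\arctan\frac t{\beta+\sigma+k}\Big).
\]
We have $(\beta+\sigma)-(\alpha-\sigma)=2\sigma-\kappa\in(0,4)$. The sum is therefore positive and, by telescoping, at most $\sum_{k=0}^3\arctan\frac t{\alpha-\sigma+k}<2\pi$. So $\Lambda(s)\ne1$. The case $t<0$ follows by conjugation.\qed

\begin{thebibliography}{99}
\bibitem{bk} B. Basrak and P. Kevei, Limit theorems for branching processes with immigration in a random environment, arXiv:2002.00634.
\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{bdg} D. Buraczewski, E. Damek and Y. Guivarc'h, Convergence to stable laws for a class of multidimensional stochastic recursions, \emph{Probab. Theory Related Fields} 148 (2010).
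\bibitem{bd} D. Buraczewski and P. Dyszewski, Precise large deviations for random walk in random environment, \emph{Electron. J. Probab.} 23 (2018).
\bibitem{clnp} C. de Calan, J.-M. Luck, Th. M. Nieuwenhuizen and D. Petritis, On the distribution of a random variable occurring in 1D disordered systems, \emph{J. Phys. A} 18 (1985).
\bibitem{cl} J.-F. Chamayou and G. Letac, Explicit stationary distributions for compositions of random functions and products of random matrices, \emph{J. Theoret. Probab.} 4 (1991).
\bibitem{dh} B. Derrida and H. J. Hilhorst, Singular behaviour of certain infinite products of random $2\times2$ matrices, \emph{J. Phys. A} 16 (1983).
\bibitem{devulder} A. Devulder, Annealed local limit theorem for Sinai's random walk in random environment, arXiv:2309.13020.
\bibitem{dg12} D. Dolgopyat and I. Goldsheid, Quenched limit theorems for nearest neighbour random walks in 1D random environment, \emph{Comm. Math. Phys.} 315 (2012).
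\bibitem{dg13} D. Dolgopyat and I. Goldsheid, Local limit theorems for random walks in a 1D random environment, \emph{Arch. Math.} 101 (2013).
\bibitem{dg19} D. Dolgopyat and I. Goldsheid, Local limit theorems for random walks in a random environment on a strip, arXiv:1910.12961.
\bibitem{estz} N. Enriquez, C. Sabot, L. Tournier and O. Zindy, Stable fluctuations for ballistic random walks in random environment on $\Z$, arXiv:1004.1333.
\bibitem{estz13} N. Enriquez, C. Sabot, L. Tournier and O. Zindy, Quenched limits for the fluctuations of transient random walks in random environment on $\Z$, \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{esz} N. Enriquez, C. Sabot and O. Zindy, Limit laws for transient random walks in random environment on $\Z$, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
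\bibitem{goldie} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{grin} A. K. Grincevi\v cius, One limit distribution for a random walk on the line, \emph{Lithuanian Math. J.} 15 (1975).
\bibitem{glp} Y. Guivarc'h and \'E. Le Page, On spectral properties of a family of transfer operators and convergence to stable laws for affine random walks, \emph{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{gp} X. Guo and J. Peterson, Berry--Esseen estimates for regenerative processes under weak moment assumptions, arXiv:1708.07162.
\bibitem{kesten73} H. Kesten, Random difference equations and renewal theory for products of random matrices, \emph{Acta Math.} 131 (1973).
\bibitem{kesten77} H. Kesten, A renewal theorem for random walk in a random environment, \emph{Proc. Sympos. Pure Math.} 31 (1977).
\bibitem{kks} H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975).
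\bibitem{ps} J. Peterson and G. Samorodnitsky, Weak quenched limiting distributions for transient one-dimensional random walk in a random environment, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{solomon} F. Solomon, Random walks in a random environment, \emph{Ann. Probab.} 3 (1975).
\end{thebibliography}

\end{document}
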